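\documentclass[onecolumn]{IEEEtran}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\renewcommand\leq{\leqslant}
\renewcommand\geq{\geqslant}
\newcommand\N{{\mathbb N}_0}
\newcommand\Z{{\mathbb Z}}

\title{Optimal Lower Bounds on the Feng-Rao Numbers\\ from Intervals of Gaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The smallest possible $r$-th Feng-Rao number of a numerical semigroup with $n$ intervals of at least $\ell-1$ gaps is determined for all $r$, $\ell$ and $n$. This is the best possible form of the bound of Bras-Amor\'os, Lee and Vico-Oton, and it applies to the generalized Hamming weights of algebraic-geometry codes. The proof rests on an inequality for sumsets contained in a union of intervals, which also gives bounds that use all the intervals of gaps at once. Finally, an exact formula is proved for all the Feng-Rao numbers of every Arf semigroup, and their order of growth is found for one of the Garcia-Stichtenoth towers.
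\end{abstract}

\section{Introduction}

The $r$-th generalized Hamming weight of a linear code is the least number of coordinates needed to support a subcode of dimension $r$. These weights govern the leakage of information in the wire-tap channel of type II \cite{Wei}, and their relative versions do the same in secret sharing \cite{GMMRL}. For the duals of one-point AG codes they are bounded from below by the order bounds of \cite{HePe}, which depend only on a Weierstrass semigroup. Farr\'an and Munuera \cite{FaMu} showed that the $r$-th order bound eventually exceeds the Goppa bound by a constant $E_r$, the $r$-th Feng-Rao number.

A numerical semigroup is an additive submonoid of $\N$ that misses finitely many elements, its gaps. Their number $g$ is the genus. By an interval of gaps we always mean a maximal one, and $n_\ell$ denotes the number of intervals with at least $\ell$ gaps. Bras-Amor\'os, Lee and Vico-Oton \cite[Theorem 11]{BLV} proved that, for $r,\ell\geq2$,
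\begin{equation}\label{eq:old}
E_r\geq\min\left\{r-2+\left\lceil\frac{r}{\ell-1}\right\rceil,\ r-1+\left\lceil\frac{(\ell-1)n_{\ell-1}}{\ell}\right\rceil\right\}.
\end{equation}
For $r=2$ the bound $E_2\geq\min_s(s+n_s)$ was recently obtained by Feital, Galdino and Souza \cite[Lemma 4.1]{FGS}, as a bound on the gonality of a monomial curve. All the Feng-Rao numbers are known for semigroups generated by an interval \cite{DFGL} or by two elements \cite{DFGLtwo}. The second one is known for inductive \cite{FG}, Arf \cite{FGH} and telescopic \cite{FGHL} semigroups. Relative versions of these quantities are studied in \cite{GMMRL,GMMR,CGLMS}.

Our main result replaces \eqref{eq:old} by
\[
E_r\geq r-1+\min_{1\leq a\leq\ell}\left\{(a-1)n_{\ell-1}+(\ell-a)\left\lfloor\frac{r-1}{a}\right\rfloor\right\}
\]
and shows that this value is attained for every choice of $r$, $\ell$ and $n_{\ell-1}$ (Theorems~\ref{t:main} and~\ref{t:sharp}). The right side of \eqref{eq:old} never exceeds $2(r-1)$, while the new bound reaches $\ell(r-1)$ when $n_{\ell-1}$ is large. To prove it we express $E_r$ through the sumsets contained in the set of gaps, and we bound such sumsets in terms of the intervals of the set containing them (Theorem~\ref{t:key}).

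The same tool handles intervals of different lengths simultaneously. It gives a bound with main term $2\sqrt{rg}$ (Theorem~\ref{t:sqrt}). It also extends the bound of \cite{FGS} to all $r$ (Theorem~\ref{t:all}), and this extension is optimal up to an absolute constant among the bounds that are nondecreasing in $n_1,n_2,\dots$ (Theorem~\ref{t:allsharp}). In the last section we test the bounds on Hermitian codes and prove an exact formula for all the Feng-Rao numbers of Arf semigroups, which include the inductive ones (Theorem~\ref{t:arf}). For the Garcia-Stichtenoth tower over a fixed field we deduce that $E_r$ has order $r^{2/3}g^{1/3}$ in the whole range $2\leq r\leq g$ (Theorem~\ref{t:tower}).

\section{Sumsets in a union of intervals}

We write $[u,v]$ for the set of integers from $u$ to $v$, and $A\pm B=\{x\pm y:x\in A,\ y\in B\}$. In this section $G$ is any finite set of integers. We fix $n\geq 1$ of its maximal intervals, not necessarily all, and list them from left to right:
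\[
G_j=[u_j+1,v_j-1]\subseteq G,\qquad u_j,v_j\notin G,\qquad v_j\leq u_{j+1}.
\]
We also fix integers $L_j$ with $1\leq L_j\leq\#G_j$, and two sets of integers $A=\{x_1<\dots<x_r\}$ and $B$, with $r\geq1$ and $A+B\subseteq G$. The set $B$ may be empty. The aim is to bound $\#G-\#B$ from below. The method refines the classical proof of $\#(A+B)\geq\#A+\#B-1$ by an increasing chain of sums. Inequalities of a similar kind for sets in the plane can be found in \cite{GrSe}.

\subsection{A counting function}

For $z\in\Z$ and $i\in[1,r]$ define
\[
P(z,i)=\#\{y\in G:y\leq z\}-\#\{y\in B:y+x_i\leq z\}.
\]
This is nondecreasing in $i$. Since $B+x_i\subseteq G$, it counts the elements of $G\setminus(B+x_i)$ that are at most $z$. So it is also nondecreasing in $z$, and $0\leq P\leq\#G-\#B$.

\begin{lemma}\label{l:jump}
If $x_{i'}-x_i\geq L_j$, then $P(v_j,i')-P(u_j,i)\geq L_j$.
\end{lemma}

\begin{IEEEproof}
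On passing from $P(u_j,i)$ to $P(u_j+L_j,i')$ the first count increases by $L_j$. The second count does not increase, because $u_j+L_j-x_{i'}\leq u_j-x_i$. Finally, $u_j+L_j<v_j$.
\end{IEEEproof}

For $h\in\N$, call an integer $i$ \emph{$(j,h)$-dense} if there is $p$ such that
\[
1\leq p\leq i\leq p+h\leq r\qquad\text{and}\qquad x_{p+h}-x_p\leq L_j.
\]

\begin{lemma}\label{l:stay}
If $i$ is $(j,h)$-dense, then $P(v_j,i)-P(u_j,i)\geq h$.
\end{lemma}

\begin{IEEEproof}
Consider the $h$ integers
\[
u_j+x_i-x_{p'}\quad(p\leq p'<i),\qquad v_j+x_i-x_{p''}\quad(i<p''\leq p+h).
\]
They lie in $G_j$ because $L_j<v_j-u_j$. They are distinct, since a coincidence between the two lists would give $x_{p''}-x_{p'}=v_j-u_j>L_j$. If one of them belonged to $B+x_i$, then $u_j$ or $v_j$ would belong to $A+B\subseteq G$, which is false.
\end{IEEEproof}

\subsection{The sumset inequality}

Vectors are compared coordinatewise.

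\begin{theorem}\label{t:key}
Let $0=h^0\leq h^1\leq\dots\leq h^T\leq(L_1,\dots,L_n)$ be vectors in $\N^n$. Then either $\#G-\#B\geq\sum_jh^T_j$, or there exist $t\in[1,T]$, $J\subseteq[1,n]$ and $k\in[1,n]\setminus J$ such that
\begin{equation}\label{eq:key}
r\leq h^t_k+\sum_{j\in J}h^t_j,\qquad
\#G-\#B\geq\sum_{j\in J}L_j+\sum_{j\notin J}h^{t-1}_j.
\end{equation}
\end{theorem}

\begin{IEEEproof}
To a vector $h\in\N^n$ we attach two nondecreasing sequences of integers, indexed by $[0,n]$. The \emph{forward walk} starts at $f_0=1$, the \emph{backward walk} starts at $b_n=r$, and
\[
f_j=\begin{cases}f_{j-1}&\text{if $f_{j-1}$ is $(j,h_j)$-dense,}\\ f_{j-1}+h_j&\text{otherwise,}\end{cases}
\qquad
b_{j-1}=\begin{cases}b_j&\text{if $b_j$ is $(j,h_j)$-dense,}\\ b_j-h_j&\text{otherwise.}\end{cases}
\]
A walk \emph{escapes} if it takes a value outside $[1,r]$.

Let $w$ be either walk, and suppose that $w_{j-1},w_j\in[1,r]$. If $w_{j-1}=w_j$, then this index is $(j,h_j)$-dense, as every index in $[1,r]$ is $(j,0)$-dense. If $w_{j-1}<w_j$, then $w_j=w_{j-1}+h_j$ and one of the two indices is not $(j,h_j)$-dense, so $x_{w_j}-x_{w_{j-1}}>L_j$. Lemmas~\ref{l:jump} and~\ref{l:stay} give
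\begin{equation}\label{eq:step}
P(v_j,w_j)-P(u_j,w_{j-1})\geq\begin{cases}h_j&\text{if }w_{j-1}=w_j,\\ L_j&\text{if }w_{j-1}<w_j.\end{cases}
\end{equation}
If the forward walk of $h^T$ does not escape, we add \eqref{eq:step} over $j$. As $P$ is monotone and $h^T_j\leq L_j$, this gives $\#G-\#B\geq\sum_jh^T_j$.

Otherwise let $t$ be the least index such that one of the two walks of $h^t$ escapes. The walks of $h^0$ are constant, so $t\geq1$. Replacing $A,B,G$ by $-A,-B,-G$ and reversing the numberings interchanges the two walks and does not affect the conclusion. So we may assume that the forward walk $f$ of $h^t$ escapes. Let $b$ be the backward walk of $h^{t-1}$, which does not escape. Then $f_0=1\leq b_0$ and $f_n>r=b_n$. For the least $k$ with $f_k>b_k$ we have
\begin{equation}\label{eq:cross}
f_{k-1}\leq b_{k-1}\leq b_k<f_k=f_{k-1}+h^t_k.
\end{equation}
Define
\[
J=\{j<k:f_{j-1}<f_j\}\cup\{j>k:b_{j-1}<b_j\}.
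\]
By \eqref{eq:cross}, and since $h^{t-1}\leq h^t$,
\[
r-1=(f_{k-1}-f_0)+(b_n-b_k)+(b_k-f_{k-1})\leq\sum_{j\in J}h^t_j+h^t_k-1.
\]
This is the first inequality in \eqref{eq:key}.

For the second, list the points $(u_j,f_{j-1}),(v_j,f_j)$ for $j=1,\dots,k-1$, followed by $(u_j,b_{j-1}),(v_j,b_j)$ for $j=k,\dots,n$. By \eqref{eq:cross} both coordinates are nondecreasing along this list, and the second one stays in $[1,r]$. So the increments of $P$ along the list are nonnegative and add up to at most $\#G-\#B$. By \eqref{eq:step} the increment from $u_j$ to $v_j$ is at least $L_j$ if $j\in J$. For every other $j$, including $k$, it is at least $h^{t-1}_j$, because $h^{t-1}_j\leq h^t_j\leq L_j$.
\end{IEEEproof}

For intervals of different lengths we take the vectors roughly proportional to the lengths.

\begin{corollary}\label{c:theta}
Let $d_j=L_j+1$ and let $\rho\geq1$ be an integer. For real $\theta$ put
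\[
h^+_j(\theta)=\min\{\rho,\lfloor\theta d_j\rfloor\},\qquad h^-_j(\theta)=\min\{\rho,\lceil\theta d_j\rceil-1\}.
\]
Then either $\#G-\#B\geq\sum_j\min\{\rho,L_j\}$, or there exist $0<\theta<1$, $J\subseteq[1,n]$ and $k\notin J$ such that
\[
r\leq h^+_k(\theta)+\sum_{j\in J}h^+_j(\theta),\qquad
\#G-\#B\geq\sum_{j\in J}L_j+\sum_{j\notin J}h^-_j(\theta).
\]
\end{corollary}

\begin{IEEEproof}
Let $\theta_1<\dots<\theta_T$ be the numbers $\theta$ strictly between $0$ and $1$ for which some $\theta d_j$ is an integer. Put $h^0=0$ and $h^t=h^+(\theta_t)$. Then $h^{t-1}=h^-(\theta_t)$ and $h^T_j=\min\{\rho,L_j\}$, and Theorem~\ref{t:key} applies.
\end{IEEEproof}

\section{Lower bounds on the Feng-Rao numbers}

\subsection{Feng-Rao numbers}

Let $\Lambda=\{\lambda_0=0<\lambda_1<\dots\}$ be a numerical semigroup with set of gaps $G$ and genus $g$. Its conductor $c$ is the least integer with $c+\N\subseteq\Lambda$. Throughout, $r\geq2$. Put $D(i)=\Lambda\cap(\lambda_i-\Lambda)$ and
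\[
\delta_r(m)=\min\{\#(D(i_1)\cup\dots\cup D(i_r)):m<i_1<\dots<i_r\}.
\]
When $\Lambda$ is a Weierstrass semigroup, $\delta_r(m)$ is a lower bound for the $r$-th generalized Hamming weight of the dual of the one-point code with pole orders at most $\lambda_m$ \cite{HePe}. By \cite[Theorems 3 and 8]{FaMu} there is a constant $E_r=E_r(\Lambda)$ such that
\begin{equation}\label{eq:FM}
\delta_r(m)\geq m+2-g+E_r\quad\text{if }\lambda_m\geq c,\qquad\text{with equality if }\lambda_m\geq2c-2.
\end{equation}

Define
\[
\beta_r=\max\{\#B:\ A,B\subseteq\Z,\ \#A=r,\ A+B\subseteq G\}.
\]
Call $I$ a \emph{normalized ideal} of $\Lambda$ if $0\in I\subseteq\N$ and $I+\Lambda\subseteq I$. Such a set contains $\Lambda$. The next lemma collects three descriptions of $E_r$. The first is known for $r=2$ \cite{FaMu}, and the quantity minimized in it appears in \cite{GMMRL}. The other two are in the spirit of the computations with monomial sheaves in \cite{FGMS}.

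\begin{lemma}\label{l:formulas}
The Feng-Rao number $E_r$ equals each of the following.
\begin{enumerate}
\item The minimum of $e(A)=\#((\Lambda-A)\setminus\Lambda)$ over the sets $A$ of $r$ integers with $\min A=0$.
\item The number $r-1+g-\beta_r$.
\item The minimum of $X-1+\#(I\setminus\Lambda)$ over the normalized ideals $I$ and the integers $X$ such that $I$ has at least $r$ elements smaller than $X$.
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
(1) Take $m$ with $\lambda_m\geq2c$ and $m<i_1<\dots<i_r$. Put $\lambda=\lambda_{i_1}$ and $A=\{\lambda_{i_1}-\lambda,\dots,\lambda_{i_r}-\lambda\}$. The map $z\mapsto\lambda-z$ sends $D(i_1)\cup\dots\cup D(i_r)$ onto $(\lambda-\Lambda)\cap(\Lambda-A)$. The part of this set inside $\Lambda$ is $D(i_1)$, which has $\lambda+1-2g=i_1+1-g$ elements. The part outside $\Lambda$ is all of $(\Lambda-A)\setminus\Lambda$, since $y\notin\Lambda$ implies $\lambda-y\geq c$. So the union has $i_1+1-g+e(A)$ elements. Now $i_1>m$ and $A$ can be chosen independently, and \eqref{eq:FM} gives the claim.

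(2) Given $A$ as in (1), the set $B=\N\setminus(\Lambda-A)$ satisfies $A+B\subseteq G$. The set $\Lambda-A$ contains $g-\#B$ gaps and at least $r-1$ negative integers. Hence $e(A)\geq r-1+g-\beta_r$.

Conversely, let $A,B$ attain $\beta_r$. Translating them in opposite directions we may assume that $\min A=0$, so that $B\subseteq G$. Let $A'$ consist of the $r$ smallest elements of $(A-\Lambda)\cap\N$. Then $0\in A'$ and $(A'-\Lambda)\cap\N=A'$, so $\Lambda-A'$ has exactly $r-1$ negative elements. Also $\Lambda-A'\subseteq\Lambda-A$, which is disjoint from $B$. Hence $e(A')\leq r-1+g-\beta_r$.

(3) If $I$ is a normalized ideal and $y\in I$, then counting complements in $\N$ gives $\#(I\setminus(y+\Lambda))=y+\#(I\setminus\Lambda)$. Given $A$ as in (1), take $y=\max A$, $I=y+\Lambda-A$ and $X=y+1$. Then $I$ contains the $r$ elements of $y-A$, and $e(A)=X-1+\#(I\setminus\Lambda)$. Conversely, given $I$ and $X$, let $Y$ consist of the $r$ smallest elements of $I$, let $y=\max Y$, and let $A=y-Y$. Then $y+\Lambda-A\subseteq I$, so $e(A)\leq y+\#(I\setminus\Lambda)\leq X-1+\#(I\setminus\Lambda)$.
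\end{IEEEproof}

\subsection{The optimal bound in terms of $n_{\ell-1}$}

\begin{theorem}\label{t:main}
For every numerical semigroup and all integers $r,\ell\geq2$,
\begin{equation}\label{eq:main}
E_r\geq r-1+\min_{a\in[1,\ell]}\left\{(a-1)n_{\ell-1}+(\ell-a)\left\lfloor\frac{r-1}{a}\right\rfloor\right\}.
\end{equation}
\end{theorem}

\begin{IEEEproof}
Let $n=n_{\ell-1}$. By Lemma~\ref{l:formulas} we must show that $g-\beta_r$ is at least one of the terms in the minimum. If $n=0$, the term with $a=\ell$ is $0$ and this is clear. Otherwise let $A,B$ attain $\beta_r$. Apply Theorem~\ref{t:key} to the $n$ intervals of at least $\ell-1$ gaps, with $L_j=\ell-1$ and $h^t=(t,\dots,t)$ for $t\in[0,\ell-1]$.

The first alternative gives $g-\beta_r\geq(\ell-1)n$, the term with $a=\ell$. In the second put $a=t$. Then $r\leq a(\#J+1)$, so $\#J\geq\lceil r/a\rceil-1=\lfloor(r-1)/a\rfloor$. Therefore
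\[
g-\beta_r\geq(\ell-1)\#J+(a-1)(n-\#J)\geq(a-1)n+(\ell-a)\left\lfloor\frac{r-1}{a}\right\rfloor.
\]
\end{IEEEproof}

Together with \eqref{eq:FM}, this bounds the generalized Hamming weights.

\begin{corollary}
If $\lambda_m\geq c$ and $\ell\geq2$, then
\[
\delta_r(m)\geq m+1-g+r+\min_{a\in[1,\ell]}\left\{(a-1)n_{\ell-1}+(\ell-a)\left\lfloor\frac{r-1}{a}\right\rfloor\right\}.
\]
\end{corollary}

\begin{remark}\label{r:simple}
In \eqref{eq:main} the term with $a=1$ is $(\ell-1)(r-1)$, and every other term is at least $n_{\ell-1}$. So \eqref{eq:main} implies \eqref{eq:old}, and its right side is $\ell(r-1)$ as soon as $n_{\ell-1}\geq(\ell-1)(r-1)$. Separating instead the cases $a\leq r-1$ and $a\geq r$ gives
\begin{equation}\label{eq:simple}
E_r\geq\min\{\ell,\ (r-1)(n_{\ell-1}+1)\}.
\end{equation}
\end{remark}

\subsection{Bounds that use all the intervals}

Assume $g>0$. From here on $L_1,\dots,L_n$, with $n=n_1$, are the lengths of all the intervals of gaps from left to right, and $d_j=L_j+1$. Note that $\sum_jL_j=g$. Also $d_j\leq\lambda_1$, because $\Lambda$ contains the multiples of $\lambda_1$. We apply Corollary~\ref{c:theta} to sets $A,B$ attaining $\beta_r$.

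\begin{theorem}\label{t:sqrt}
If $2\leq r\leq g$, then
\[
E_r\geq2\sqrt{r(g+n_1+\lambda_1)}-n_1-\lambda_1-1.
\]
\end{theorem}

\begin{IEEEproof}
Since $r\leq g$, taking $A\subseteq G$ and $B=\{0\}$ shows that $\beta_r\geq1$. So for $\rho=\lambda_1$ the first alternative of Corollary~\ref{c:theta} fails. The second gives
\[
r\leq\theta\Bigl(d_k+\sum_{j\in J}d_j\Bigr),\qquad
\beta_r\leq\sum_{j\notin J}(d_j-\lceil\theta d_j\rceil)\leq(1-\theta)\sum_{j\notin J}d_j.
\]
Put $M=g+n_1+\lambda_1$. By the Cauchy-Schwarz inequality,
\[
\bigl(\sqrt r+\sqrt{\beta_r}\bigr)^2\leq\frac r\theta+\frac{\beta_r}{1-\theta}\leq d_k+\sum_jd_j\leq M.
\]
Hence $E_r\geq r-1+g-(\sqrt M-\sqrt r)^2$, which is the claim.
\end{IEEEproof}

For $r>g$ one has $\beta_r=0$ and $E_r=r-1+g$. The next bound has no error term involving $n_1$ or $\lambda_1$. Define
\[
\Psi_r=\Psi_r(\Lambda)=\min_{s\in\Z,\ s\geq1}\Bigl\{(r-1)s+\sum_{i=1}^{r-1}n_{is}\Bigr\},
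\]
and observe that
\begin{equation}\label{eq:count}
\sum_{i=1}^{r-1}n_{is}=\sum_{j=1}^n\min\{r-1,\lfloor L_j/s\rfloor\}.
\end{equation}

\begin{theorem}\label{t:all}
For every $\rho\in[1,r-1]$,
\begin{equation}\label{eq:all}
E_r\geq r-1+\min_{\sigma\in{\mathbb R},\ \sigma\geq1}\Bigl\{(r-\rho)(\lfloor\sigma\rfloor-1)+\sum_{i=1}^{\rho}n_{\lfloor i\sigma\rfloor}\Bigr\}.
\end{equation}
In particular, $E_r\geq\Psi_r/2$.
\end{theorem}

\begin{IEEEproof}
The first alternative of Corollary~\ref{c:theta} gives $g-\beta_r\geq n_1+\dots+n_\rho$, the term with $\sigma=1$. In the second put $\sigma=1/\theta$ and $h^\pm_j=h^\pm_j(\theta)$. The number $h^-_j$ counts the $i\in[1,\rho]$ with $i\sigma<d_j$, that is, with $\lfloor i\sigma\rfloor\leq L_j$. So $\sum_jh^-_j=\sum_{i=1}^\rho n_{\lfloor i\sigma\rfloor}$. Moreover,
\[
L_j-h^-_j\geq d_j-\lceil\theta d_j\rceil=\lfloor(\sigma-1)\theta d_j\rfloor\geq(\lfloor\sigma\rfloor-1)h^+_j,
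\]
and $\sum_{j\in J}h^+_j\geq r-h^+_k\geq r-\rho$. Substituting in $g-\beta_r\geq\sum_{j\in J}(L_j-h^-_j)+\sum_jh^-_j$ proves \eqref{eq:all}.

Now take $\rho=\lfloor r/2\rfloor$, so that both $\rho$ and $r-\rho$ are at least $(r-1)/2$. Let $\sigma$ attain the minimum and put $s=\lfloor\sigma\rfloor+1$. The sequence $n_\ell$ is nonincreasing, so
\[
E_r\geq r-1+\frac{r-1}2(s-2)+\sum_{i=1}^\rho n_{is}\geq\frac12\Bigl((r-1)s+\sum_{i=1}^{r-1}n_{is}\Bigr)\geq\frac{\Psi_r}2.
\]
\end{IEEEproof}

For $r=2$, inequality \eqref{eq:all} is the bound $E_2\geq\min_s(s+n_s)$ of \cite{FGS}.

\subsection{Sharpness of the bounds}

\begin{theorem}\label{t:sharp}
Let $\ell\geq2$ and $n\geq0$. The semigroup $\{0,\ell,2\ell,\dots,n\ell\}\cup(n\ell+\N)$ has $n_{\ell-1}=n$, and it attains equality in \eqref{eq:main} for every $r\geq2$.
\end{theorem}

\begin{IEEEproof}
The gaps are the numbers $i+\ell j$ with $i\in[1,\ell-1]$ and $j\in[0,n-1]$, so $n_{\ell-1}=n$ and $g=(\ell-1)n$. Let $a\in[1,\ell]$ and $b=\lfloor(r-1)/a\rfloor$. We claim that $\beta_r\geq(\ell-a)(n-b)$. This is trivial if $a=\ell$ or $b\geq n$. Otherwise, since $a(b+1)\geq r$, we can choose
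\[
A\subseteq\{i+\ell j:i\in[0,a-1],\ j\in[0,b]\},\qquad
B=\{i+\ell j:i\in[1,\ell-a],\ j\in[0,n-b-1]\}
\]
with $\#A=r$, and then $A+B\subseteq G$. Thus $g-\beta_r\leq(a-1)n+(\ell-a)b$ for every $a$. By Lemma~\ref{l:formulas} this is the reverse of \eqref{eq:main}.
\end{IEEEproof}

\begin{remark}
For $r=2$ and $n\geq 1$ the value is $\min\{\ell,n+1\}$, as was known from \cite{FG}. A minimum of the same form as \eqref{eq:main} describes the gonality sequence of a complete bipartite graph \cite{CDJP}. That result is not used here.
\end{remark}

When the whole sequence $n_1,n_2,\dots$ is taken into account, we determine the best bound only up to a constant factor.

\begin{theorem}\label{t:allsharp}
Let $\Lambda$ have positive genus. Let $\mu_r$ be the minimum of $E_r(\Lambda')$ over the numerical semigroups $\Lambda'$ with $n_\ell(\Lambda')\geq n_\ell(\Lambda)$ for all $\ell$. Then
\[
\tfrac12\Psi_r(\Lambda)\leq\mu_r\leq\Psi_r(\Lambda)+r-1\leq2\Psi_r(\Lambda).
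\]
\end{theorem}

\begin{IEEEproof}
The first inequality follows from Theorem~\ref{t:all}, and the last one is clear. Let $s$ attain $\Psi_r(\Lambda)$. Put $d'_j=s\lceil d_j/s\rceil$ for $j\geq2$, and let $d'_1$ be a multiple of $s$ with $d'_1\geq d_1+d'_2+\dots+d'_n$. Let $\Lambda'$ consist of $0$, the partial sums of $d'_1,\dots,d'_n$, and all larger integers. It is a semigroup, since it contains every integer from $2d'_1$ on. It satisfies $n_\ell(\Lambda')\geq n_\ell(\Lambda)$, since $d'_j\geq d_j$.

Take $I=\Lambda'+\{0,s,\dots,(r-1)s\}$ and $X=(r-1)s+1$. An element of $I\setminus\Lambda'$ is a multiple of $s$, and it exceeds the preceding element of $\Lambda'$ by at most $(r-1)s$. So the $j$-th interval of gaps of $\Lambda'$ contains at most $\min\{r-1,d'_j/s-1\}$ such elements. For $j\geq2$ we have $d'_j/s-1=\lfloor L_j/s\rfloor$. Lemma~\ref{l:formulas} and \eqref{eq:count} now give $E_r(\Lambda')\leq\Psi_r(\Lambda)+r-1$.
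\end{IEEEproof}

\subsection{An example}

The semigroup $\{0,3,6,\dots,36,37,38,\dots\}$ is the test case of \cite{BLV}. It has $g=24$ and $n_2=12$. By Theorem~\ref{t:sharp}, the bound \eqref{eq:main} with $\ell=3$ is exact:
\[
E_r=r-1+\min\left\{2(r-1),\ 12+\left\lfloor\frac{r-1}2\right\rfloor,\ 24\right\}.
\]
The table uses the values of $r$ considered in \cite{BLV}. It also lists the Clifford-type bound $\min\{2r-2,r-1+g\}$, which follows from Lemma~\ref{l:formulas} and the inequality $\#(A+B)\geq\#A+\#B-1$ for nonempty sets.
\[
\begin{array}{l|cccc}
r&6&8&15&20\\\hline
\text{bound \eqref{eq:old}, best }\ell&10&13&21&27\\
\text{Clifford-type bound}&10&14&28&38\\
\text{bound \eqref{eq:main}, equal to }E_r&15&21&33&40
\end{array}
\]

\section{The Feng-Rao numbers of some families}

\subsection{Hermitian codes}

The Weierstrass semigroup of the Hermitian curve over ${\mathbb F}_{q^2}$ at its point at infinity is generated by $q$ and $q+1$. It has $g=q(q-1)/2$ and $n_\ell=\max\{q-\ell,0\}$. Here $E_r=\lambda_{r-1}$, as for every semigroup with two generators \cite{DFGLtwo}, so the general bounds can be compared with the truth.

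For $2\leq r\leq g$, Theorem~\ref{t:sqrt} gives
\[
E_r\geq\sqrt{2r(q^2+3q-2)}-2q\geq q\sqrt{2r}-2q.
\]
Writing $r-1=k(k+1)/2+j$ with $0\leq j\leq k<q$, we have $\lambda_{r-1}=kq+j<q\sqrt{2r}+q$. So the bound is within $3q$ of $E_r$ in the whole range.

\begin{remark}
In this family $E_3=q+1$, while $\Psi_3=\min_s(2s+n_s+n_{2s})\geq3q/2$. Hence the largest constant that can replace $1/2$ in $E_r\geq\Psi_r/2$ lies between $1/2$ and $2/3$. We have not determined it.
\end{remark}

\subsection{Arf semigroups}

A semigroup $\Lambda$ is \emph{Arf} if $S_j=\{\lambda-\lambda_j:\lambda\in\Lambda,\ \lambda\geq\lambda_j\}$ is a semigroup for every $j$. Inductive semigroups are Arf \cite{CFM}. Let $\Lambda$ be Arf with conductor $c=\lambda_n>0$, and put $d_j=\lambda_j-\lambda_{j-1}$ for $j\in[1,n]$. Then
\[
S_0=\Lambda,\qquad S_n=\N,\qquad S_{j-1}=\{0\}\cup(d_j+S_j).
\]
Since $d_j+S_{j-1}\subseteq S_{j-1}\setminus\{0\}$, we have $d_j\in S_{j-1}\subseteq S_j$. Also $d_j\geq2$, because $S_{j-1}\neq\N$. So the intervals of gaps have lengths $L_j=d_j-1$, in agreement with the previous notation. The chain $S_j$ was used in \cite{FGH} to compute $E_2$. We use it to describe all the normalized ideals.

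\begin{lemma}\label{l:arf}
For $h\in\prod_j[0,L_j]$ and $X\in\Z$ let
\[
N_h(X)=\min_{J\subseteq[1,n]}\Bigl\{\max\Bigl\{0,X-\sum_{j\in J}d_j\Bigr\}+\sum_{j\in J}(h_j+1)\Bigr\}.
\]
For every normalized ideal $I$ there is such an $h$ with $\#(I\setminus\Lambda)=\sum_jh_j$ and $\#\{y\in I:y<X\}\leq N_h(X)$ for all $X$. Conversely, for every such $h$ there is a normalized ideal $I$ with $\#(I\setminus\Lambda)=\sum_jh_j$ and $\#\{y\in I:y<X\}=N_h(X)$ for all $X$.
\end{lemma}

\begin{IEEEproof}
Given $I$, put $I_j=I+S_j$. Then $I_0=I$, $I_n=\N$, and
\begin{equation}\label{eq:chain}
\{0\}\cup(d_j+I_j)\subseteq I_{j-1}\subseteq I_j.
\end{equation}
Counting complements in $\N$ shows that $W_j=I_j\setminus(d_j+I_j)$ has exactly $d_j$ elements. The smallest one is $0$. So $h_j=\#(I_{j-1}\cap W_j)-1$ lies in $[0,L_j]$, and $\#(I_j\setminus I_{j-1})=L_j-h_j$. It follows that $\#(I\setminus\Lambda)=g-\sum_j(L_j-h_j)=\sum_jh_j$.

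Let $C_j(X)=\#\{y\in I_j:y<X\}$. From \eqref{eq:chain} and the definition of $h_j$,
\begin{equation}\label{eq:rec}
C_{j-1}(X)\leq\min\{C_j(X),\ C_j(X-d_j)+h_j+1\}.
\end{equation}
Since $C_n(X)=\max\{0,X\}$, iterating \eqref{eq:rec} gives $C_0(X)\leq N_h(X)$.

Conversely, let $h$ be given and start with $I_n=\N$. Suppose that $I_j$ is a normalized ideal of $S_j$. Then $d_j+I_j\subseteq I_j$, since $d_j\in S_j$. Let $I_{j-1}$ consist of $d_j+I_j$ and the $h_j+1$ smallest elements of $W_j$. Then \eqref{eq:chain} holds, and
\[
I_{j-1}+d_j+S_j\subseteq d_j+I_j\subseteq I_{j-1}.
\]
So $I_{j-1}$ is a normalized ideal of $S_{j-1}$. The set $W_j$ has $C_j(X)-C_j(X-d_j)$ elements smaller than $X$, and we kept its smallest elements, so \eqref{eq:rec} is an equality for all $X$. Hence $I=I_0$ has the required properties.
\end{IEEEproof}

\begin{theorem}\label{t:arf}
Let $\Lambda$ be an Arf semigroup whose intervals of gaps have lengths $L_1,\dots,L_n$, with $n\geq1$. For every $r\geq2$,
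\[
E_r=r-1+\min_h\ \max_J\Bigl\{\sum_{j\in J}L_j+\sum_{j\notin J}h_j\Bigr\},
\]
where $h$ runs over $\prod_j[0,L_j]$ and $J$ runs over the subsets of $[1,n]$ with $\sum_{j\in J}(h_j+1)\leq r-1$.
\end{theorem}

\begin{IEEEproof}
By Lemmas~\ref{l:formulas} and~\ref{l:arf}, $E_r$ is the minimum of $X-1+\sum_jh_j$ over the pairs $h,X$ with $N_h(X)\geq r$. In this last condition the sets $J$ with $\sum_{j\in J}(h_j+1)\geq r$ impose nothing. Every other set $J$ imposes exactly $X\geq r+\sum_{j\in J}(L_j-h_j)$. Taking the least such $X$ for each $h$ gives the formula.
\end{IEEEproof}

The formula is a finite min-max and not a closed expression. The one-parameter minimum $\Psi_r$ always approximates it within a factor of two.

\begin{corollary}\label{c:arf}
For every Arf semigroup of positive genus and every $r\geq2$, one has $\Psi_r/2\leq E_r\leq\Psi_r$.
\end{corollary}

\begin{IEEEproof}
The lower bound is in Theorem~\ref{t:all}. Given $s\geq1$, take $h_j=\min\{r-1,\lfloor L_j/s\rfloor\}$. Suppose that $\sum_{j\in J}(h_j+1)\leq r-1$. Every $j\in J$ has $h_j<r-1$, so $L_j+1\leq s(h_j+1)$. Hence
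\[
\sum_{j\in J}(L_j-h_j)\leq(s-1)\sum_{j\in J}(h_j+1)\leq(s-1)(r-1).
\]
Theorem~\ref{t:arf} gives $E_r\leq(r-1)s+\sum_jh_j$, and \eqref{eq:count} completes the proof.
\end{IEEEproof}

\subsection{Codes on the Garcia-Stichtenoth tower}

Consider the tower of \cite{GaSt} over ${\mathbb F}_{q^2}$, with equations $x_m^q+x_m=x_{m-1}^q/(x_{m-1}^{q-1}+1)$. By \cite{PeStTo}, the Weierstrass semigroups at the pole of $x_1$ are $\Lambda_1=\N$ and
\[
\Lambda_m=q\Lambda_{m-1}\cup\{i\in\N:i\geq q^m-q^{\lfloor(m+1)/2\rfloor}\}.
\]
They are inductive, so Theorem~\ref{t:arf} gives all their Feng-Rao numbers. For $m\geq2$ the gaps of $\Lambda_m$ form $q^{i-1}(q-1)$ intervals of length $q^{m-2i+1}-1$ for each $i\in[1,\lfloor m/2\rfloor]$ \cite[Section IV-C]{BLV}. In particular, $q^m/4\leq g<q^m$.

\begin{theorem}\label{t:tower}
For $m\geq2$ and $2\leq r\leq g$,
\[
\left\lfloor(r-1)^{2/3}q^{(m-1)/3}\right\rfloor\leq E_r(\Lambda_m)\leq4(r-1)^{2/3}q^{(m+1)/3}.
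\]
\end{theorem}

\begin{IEEEproof}
For $2\leq\ell\leq q^{m+1}$ we have $n_{\ell-1}+1=q^j$, where $j$ is the largest integer with $q^{2j}\leq q^{m+1}/\ell$. For larger $\ell$ we have $n_{\ell-1}=0$. So, for all $\ell\geq2$,
\[
\sqrt{q^{m-1}/\ell}-1\leq n_{\ell-1}\leq\sqrt{q^{m+1}/\ell}.
\]
Let $y=(r-1)^{2/3}q^{(m-1)/3}$ and $\ell=\lfloor y\rfloor$. The lower bound is trivial if $\ell\leq1$. Otherwise $(r-1)(n_{\ell-1}+1)\geq(r-1)\sqrt{q^{m-1}/y}=y$, and \eqref{eq:simple} gives $E_r\geq\ell$.

By Corollary~\ref{c:arf}, for every integer $s\geq1$,
\[
E_r\leq(r-1)s+\sum_{i=1}^{r-1}\sqrt{\frac{q^{m+1}}{is}}\leq(r-1)s+2\sqrt{\frac{(r-1)q^{m+1}}s}.
\]
Take $s=\lceil z\rceil$ with $z=(q^{m+1}/(r-1))^{1/3}$. Since $z\geq1$, we have $z\leq s\leq2z$, and the upper bound follows.
\end{IEEEproof}

So, for fixed $q$, $E_r$ has order $r^{2/3}g^{1/3}$, uniformly in $m$ and in $2\leq r\leq g$. A lower bound of this order was obtained in \cite{GMMR} in the setting of relative weights, for even $m$ and under restrictions on the parameters. Here it follows from the general bound \eqref{eq:main}, and the upper bound shows that the order is exact.

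\end{document}
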